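\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cP{\mathcal{P}}

\title{Exact and provably near-optimal routing and spectrum allocation in arbitrary flex-grid entanglement networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A repeater-less entanglement network with several sources must choose pump powers, sources, lightpaths, and frequency bins together. The leading method for this problem is a heuristic that carries no guarantee on its rates and may examine exponentially many routings. We show that the full problem can be solved exactly in polynomial time whenever the number of sources and the number of hops per lightpath are bounded, for any topology and any number of users and bins. The proof merges the fibers into a constant number of bundles without losing the optimum. The boundary is sharp: one source is tractable with no hop limit, but two sources with no hop limit, or one hop with unboundedly many sources, are NP-hard. Because the exact algorithm has a very large exponent, we also give a fast one. For $L$ links with comparable, overlapping flux requirements and $K\ge L$ bin pairs, it delivers to every link a fraction $1-O(L/K)$ of its infinite-resource rate, with any number of sources. No polynomial-time algorithm improves the order of this loss, even relative to the true optimum, unless $\mathrm{P}=\mathrm{NP}$.
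\end{abstract}

\section{Introduction}

Key distribution, distributed sensing, and distributed computing all need a network that supplies entanglement to many users at once~\cite{wehner}. One way to build it from present-day hardware is to slice the spectrum of a broadband photon-pair source and steer the slices with wavelength-selective switches~\cite{lingaraju}. The controller then faces a quantum version of routing and spectrum allocation (RSA).

Classical RSA is usually attacked with integer programs or heuristics~\cite{chatterjee}. The quantum version has two further couplings. Fidelity restricts the total flux a link may receive, and all links on a source share that source's flux per bin. Recent work on repeater networks provides approximation schemes for fidelity-aware rate allocation~\cite{zhang} and optimization models for utility-optimal routing~\cite{kar}, but neither assigns frequency bins.

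For repeater-less networks, Alnas \emph{et al.}~\cite{alnas} modeled a single source on a star and allocated its flux with a genetic algorithm. Bali \emph{et al.}~\cite{bali} combined optimal routing with approximate max-min allocation for one source on a mesh. Agrawal \emph{et al.}~\cite{agrawal} simulated several sources with nonoverlapping spectra, and Panwar \emph{et al.}~\cite{panwar} derived exact resource counts for passive wavelength routing. The closest work is that of Goisman \emph{et al.}~\cite{goisman}, who formulated the joint problem with several sources, fidelity constraints, and contention on an arbitrary graph. Their pipeline ranks routings by loss, allocates flux with a nonlinear solver, schedules bins with a constraint solver, and stops at the first contention-free result. It performs well on their examples, but it can be arbitrarily far from optimal (Appendix~\ref{app}). We know of no earlier polynomial-time algorithm with a guarantee for this joint problem.

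Here we determine when the problem of~\cite{goisman} is tractable. We give (i)~an exact polynomial-time algorithm for any fixed number of sources and hop limit (Theorem~\ref{thm:exact}), (ii)~a fast algorithm with a rate guarantee for every link and any number of sources (Theorem~\ref{thm:fast}), and (iii)~hardness results showing that neither bound in (i) can be removed and that the loss in (ii) has the best possible order (Theorem~\ref{thm:hard}). All results are analytical, and we report no simulations.

\section{Theory}

\subsection{Problem statement}

We use the model of~\cite{goisman}. An undirected graph has vertex set $\cV$ and $E$ edges, and edge $e$ has efficiency $h_e\in(0,1]$. The vertices are $S$ sources and any number of users, all of which can forward light. Source $m$ emits $K$ pairs of bins $(k_{n},k_{-n})$, $n\in[K]=\{1,\dots,K\}$, at an adjustable common flux $\mu_m>0$. There are $L$ user-disjoint links. Link $\ell$ joins an Alice and a Bob, with noise rates $d_{A_\ell}$ and $d_{B_\ell}$, and requests fidelity $f_\ell\in(\frac14,1)$. The coincidence window is $\tau$.

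A \emph{route} for a link consists of a source $m$ and two paths $\cP_A,\cP_B$ from it to the two users. Their efficiencies $\eta_A,\eta_B$ are the products of $h_e$ along them. A \emph{hop limit} $H$ restricts each path to at most $H$ edges, and $H=\infty$ means no limit. A solution gives each link a route and $K_\ell\ge1$ bin pairs from its source. One bin of each pair goes to Alice and the other to Bob. As in the formal statement in~\cite{goisman}, the bins need not be contiguous.

With the dimensionless variables
\[
x=\tau\mu_mK_\ell,\qquad a=\frac{2\tau d_{A_\ell}}{\eta_A},\qquad b=\frac{2\tau d_{B_\ell}}{\eta_B},
\]
the coincidence rate and fidelity of~\cite{alnas,goisman} read
\begin{equation}\label{eq:model}
\cR_\ell=\frac{\eta_A\eta_B}{\tau}\,\rho(x),\qquad
\cF_\ell=\frac14\left(1+\frac{3x}{\rho(x)}\right),\qquad
\rho(x)=x+(x+a)(x+b).
\end{equation}
The task is to maximize $\cU=\sum_\ell\log_{10}\cR_\ell$, or equivalently the geometric-mean rate, under three constraints.
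\begin{itemize}
\item[(C1)] \textbf{Fidelity:} $\cF_\ell\ge f_\ell$ for every link.
\item[(C2)] \textbf{Capacity:} each of a source's $K$ pairs serves at most one link.
\item[(C3)] \textbf{Contention:} paths of different links that share an edge carry different bins.
\end{itemize}
We write $\cU^*$ for the optimum. Inputs are rational, and ``polynomial time'' means polynomial in the input length and $K$.

\subsection{Flux windows and hop limits}\label{sec:window}

Set $c_\ell=(1-f_\ell)/(f_\ell-\frac14)$. By Eq.~\eqref{eq:model}, (C1) is equivalent to
\begin{equation}\label{eq:window}
(x+a)(x+b)\le c_\ell x .
\end{equation}
If this has positive solutions, they fill a \emph{window} with endpoints $x^-\le x^+$, where
\begin{equation}\label{eq:roots}
x^-+x^+=c_\ell-a-b,\qquad x^-x^+=ab .
\end{equation}
For $a,b>0$, dividing Eq.~\eqref{eq:window} by $x$ and minimizing shows that the window is nonempty exactly when $\sqrt a+\sqrt b\le\sqrt{c_\ell}$.

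The rate increases with $x$. Raising $\eta_A$ or $\eta_B$ can only widen the window, and it raises the rate at fixed $x$, because
\[
\tau\cR_\ell=\eta_A\eta_Bx+(\eta_Ax+2\tau d_{A_\ell})(\eta_Bx+2\tau d_{B_\ell}).
\]
The best rate available from a given source is therefore attained on its lowest-loss admissible paths at $x=x^+$. Let $\cR_\ell^\infty$ be the maximum of this rate over all sources, and let $\cU_\infty=\sum_\ell\log_{10}\cR_\ell^\infty$. Every solution has $\cR_\ell\le\cR_\ell^\infty$. (Reference~\cite{goisman} takes the source with the largest $\eta_A\eta_B$, which can differ when noise is present.)

Noise imposes a hop limit by itself. Equation~\eqref{eq:window} gives $a<c_\ell$, so $\eta_A>2\tau d_{A_\ell}/c_\ell$, and likewise for Bob. If every edge has $h_e\le h<1$ and every user has noise rate at least $d>0$, a usable path has fewer than
\begin{equation}\label{eq:hops}
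\frac{\ln[\max_\ell c_\ell/(2\tau d)]}{\ln(1/h)}
\end{equation}
edges. This bound does not depend on the size of the network.

\section{Methods}

\begin{theorem}\label{thm:exact}
Fix $S$ and $H<\infty$. There is a deterministic polynomial-time algorithm that, for any graph and any $L$ and $K$, returns a globally optimal solution or correctly reports that no solution exists.
\end{theorem}

By Eq.~\eqref{eq:hops}, the theorem also solves the problem with no imposed hop limit, for any fixed $S$, once the edge losses, the noise levels $\tau d$, and the margins $f_\ell-\frac14$ are bounded away from zero.

The algorithm has three phases. Phase~1 enumerates ways to merge the edges into a few bundles. Phase~2 enumerates the source fluxes. For each combination, Phase~3 optimizes sources, paths, widths, and bins together.

\subsection{Phase 1: fiber bundling}

Split link $\ell$ into $K_\ell$ \emph{units}, one for each bin pair. A unit placed in \emph{layer} $n\in[K]$ with \emph{orientation} $\sigma=\pm1$ sends $k_{\sigma n}$ to Alice and $k_{-\sigma n}$ to Bob. Its \emph{footprint} is
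\[
(\cP_A\times\{\sigma\})\cup(\cP_B\times\{-\sigma\}),
\]
a set of at most $2H$ signed edges. A \emph{schedule} places and orients all units so that the units in each layer have different sources and disjoint footprints. Constraints (C2) and (C3) say exactly that the bins form a schedule. A layer uses at most $D=2HS$ signed edges.

Fix any order $e_1,\dots,e_E$ of the edges. A \emph{bundling} $\Pi$ cuts this list into intervals, called bundles. Replacing each edge of a footprint by its bundle gives the $\Pi$-footprint. A \emph{$\Pi$-schedule} is a schedule in which the $\Pi$-footprints within each layer are disjoint. Bundling thus forbids some harmless reuse of frequencies, but it never permits contention.

We will show that a constant number of bundles always suffices, provided the units may be moved between layers. The first step groups the layers so that, within a group, every heavily used signed edge belongs to one source. The random labeling below is in the spirit of color coding~\cite{ayz}, and the recursion on popular elements resembles spread approximation~\cite{kz}. Put $g=D^2S^{D+1}$.

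\begin{lemma}\label{lem:cells}
Consider a finite list of partial maps into $[S]$, each defined on at most $j\le D$ points. The list can be partitioned into at most $1+g+\dots+g^j\le2g^j$ cells with the following property. In a cell of $z$ maps, if more than $z/D$ of them are defined at a point, then all those defined there have the same value.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, one cell suffices. Let $j\ge1$, and let the list have $n\ge1$ maps. Let $F$ be the set of points at which more than $n/(DS^D)$ maps are defined. The domains have total size at most $Dn$, so $|F|\le D^2S^D$.

Choose $\varphi:F\to[S]$ uniformly at random. A given map agrees with $\varphi$ wherever both are defined with probability at least $S^{-D}$. Hence some $\varphi$ agrees with $z\ge nS^{-D}$ of the maps. Make these maps one cell. At a point of $F$, all of them that are defined take the value given by $\varphi$. At any other point, at most $n/(DS^D)\le z/D$ of them are defined. So this cell has the required property.

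Each remaining map $\beta$ is defined at some $\omega\in F$. Choose one such $\omega$ for each map, and group the maps by the pair $(\omega,\beta(\omega))$. There are at most $S|F|\le g$ groups. Within a group, delete $\omega$ from every domain and apply the induction hypothesis with $j-1$. Restoring $\omega$ preserves the property, since all maps in the group agree at $\omega$. The number of cells is at most $1+g(1+g+\dots+g^{j-1})$.
\end{proof}

\begin{lemma}\label{lem:bundle}
Suppose a choice of routes and widths has a schedule. Then the same routes and widths have a $\Pi$-schedule, with the same number $K$ of layers, for some $\Pi$ with at most $Q=4D^2g^D+1$ bundles.
\end{lemma}

\begin{proof}
\emph{Cells.} Associate with each layer the partial map that sends each signed edge in use to the source of the unit using it. Lemma~\ref{lem:cells} divides the layers into at most $2g^D$ cells.

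\emph{Bundles.} For a cell of $z$ layers, let $W_i$ count the occurrences of $e_1,\dots,e_i$, with either sign, in the footprints of its units. Then $W_0=0$ and $W_E\le Dz$. Mark $e_i$ if
\[
\lfloor DW_i/z\rfloor>\lfloor DW_{i-1}/z\rfloor .
\]
This marks at most $D^2$ edges, and any interval of unmarked edges has fewer than $z/D$ occurrences in the cell. Do this for every cell. Let $\Pi$ consist of each marked edge on its own and of the maximal intervals of edges that no cell marked. There are at most $2D^2g^D$ marks, and hence at most $Q$ bundles.

In a cell of $z$ layers, every signed bundle now satisfies one of two conditions:
\begin{itemize}
\item[(a)] at most $z/D$ units of the cell use it; or
\item[(b)] all units of the cell that use it have the same source.
\end{itemize}
For an unmarked interval, (a) holds by construction. For a single edge, Lemma~\ref{lem:cells} gives (a) or (b).

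\emph{Rescheduling.} We rebuild each cell separately, keeping all orientations. Each source has at most $z$ units in the cell. Add dummy units with empty footprints until it has exactly $z$. Start with $z$ empty layers and insert the sources one at a time, one unit per layer.

When a source is inserted, say that one of its units \emph{clashes} with a layer if its $\Pi$-footprint meets that of a unit already there. Those two units have different sources, so any signed bundle they share satisfies (a). A unit uses at most $2H$ signed bundles, so it clashes with at most $2Hz/D=z/S$ layers. A layer so far uses at most $2H(S-1)$ signed bundles, so it clashes with at most $z-z/S$ of the new units.

We check Hall's condition for matching units to layers without a clash. Suppose a set $X$ of units has fewer than $|X|$ available layers in total. Each unit alone has at least $z-z/S$ available layers, so $|X|>z-z/S$. Since $|X|\le z$, some layer is available to no member of $X$. That layer clashes with more than $z-z/S$ units, a contradiction. A perfect matching therefore exists, and we insert the units along it. After all sources have been inserted in all cells, deleting the dummies leaves a $\Pi$-schedule.
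\end{proof}

Phase~1 lists all bundlings with at most $Q$ bundles. There are at most $E^Q$ of them, and $Q$ depends only on $S$ and $H$.

Two earlier results point in this direction. Alon~\cite{alon} characterized the large graphs whose edges split into matchings of a fixed size, and Janssen \emph{et al.}~\cite{janssen} observed that unit-job scheduling with exclusive resources is polynomial when the number of resources is bounded. In our problem the number of resources (edges) is unbounded, and the jobs (routes and widths) must themselves be chosen. Lemma~\ref{lem:bundle} reduces it to the bounded case.

\subsection{Phase 2: flux selection}

The fluxes are continuous variables, but only finitely many values matter.

\begin{lemma}\label{lem:flux}
If a solution exists, then an optimal one exists in which every source in use has $\tau\mu_m=x^+/k$, where $k\in[K]$ and $x^+$ is the upper end of the window of some link on some route from source $m$.
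\end{lemma}

\begin{proof}
Fix the routes, widths, and bins. Only (C1) involves $\mu_m$. It confines $\tau\mu_m$ to an interval whose right endpoint is the minimum of $x^+/K_\ell$ over the links on source $m$. All their rates increase with $\mu_m$, so this endpoint is optimal. There are finitely many ways to fix the discrete choices.
\end{proof}

A link has at most $|\cV|^{2H}$ routes from each source, so Phase~2 lists at most $(LK|\cV|^{2H})^S$ flux vectors. A source with no candidate flux can serve no link and acts only as a switch.

\subsection{Phase 3: joint routing and scheduling}

Fix a bundling $\Pi$ and a flux vector. The \emph{type} $t(r)$ of a route $r$ records its source, the set of bundles met by $\cP_A$, and the set met by $\cP_B$. There are $T\le SQ^{2H}$ types. The \emph{load vector} $y\in\{0,\dots,K\}^T$ of a choice of routes and widths counts its units of each type.

A \emph{pattern} is the indicator vector of a set of types, possibly empty, that have different sources and can be oriented so that their $\Pi$-footprints are disjoint. The number of patterns is bounded by a constant. Units of the same type are interchangeable in a $\Pi$-schedule, so a $\Pi$-schedule exists exactly when $y$ is a sum of $K$ patterns. We compute the set $Y$ of such sums by adding one pattern at a time.

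Next, let $V_\ell(y)$ be the largest product of rates for links $1,\dots,\ell$ that satisfy (C1) and have total load $y$. Set it to zero if there is no such choice. Then $V_0(0)=1$, $V_0(y)=0$ for $y\ne0$, and
\begin{equation}\label{eq:dp}
V_\ell(y)=\max_{r,k}\;\cR_\ell(r,k)\,V_{\ell-1}\big(y-k\,\mathbf 1_{t(r)}\big).
\end{equation}
The maximum runs over routes $r$ of link $\ell$ and widths $1\le k\le y_{t(r)}$ that satisfy (C1) at the fixed flux. Phase~3 returns $\max_{y\in Y}V_L(y)$. If this is positive, tracing back both recursions gives the routes, widths, and bins.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Run Phase~3 for every bundling and flux vector, and keep the best result. Every solution produced is feasible, because a $\Pi$-schedule is a schedule. Conversely, suppose the instance is feasible, and take an optimum as in Lemma~\ref{lem:flux}. Its fluxes are listed in Phase~2, up to arbitrary values for unused sources. By Lemma~\ref{lem:bundle}, its load vector lies in $Y$ for some bundling listed in Phase~1. The corresponding run returns a product of rates at least as large as the optimum.

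The number of operations is at most
\[
E^{Q}\,\big(LK|\cV|^{2H}\big)^S\,(K+1)^{T}
\]
times a polynomial in $L$, $K$, and $|\cV|^{H}$. This is polynomial for fixed $S$ and $H$.

Finally, each flux involves one square root of a rational number. Every test of Eq.~\eqref{eq:window} and every comparison of products therefore involves at most $2S$ square roots, with rational coefficients of polynomial length. For fixed $S$, repeated squaring decides each comparison exactly in polynomial time.
\end{proof}

Replacing the product in Eq.~\eqref{eq:dp} by a minimum, with $V_0(0)=\infty$, solves the max-min rate problem in the same way.

\section{Results}

\subsection{Single-source networks}

With one source, no hop limit is needed and the running time is modest.

\begin{proposition}\label{prop:single}
For $S=1$, any graph, and any $H\le\infty$, an optimal solution can be found with one shortest-path computation and $O(LK^2\log K)$ further arithmetic operations.
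\end{proposition}

\begin{proof}
Assume $L\le K$, since otherwise there is no solution. Constraint (C2) implies (C3), so by Section~\ref{sec:window} every link may use its lowest-loss admissible paths. The proof of Lemma~\ref{lem:flux} then leaves at most $LK$ candidate fluxes.

For each candidate, the window confines $K_\ell$ to an interval of positive integers. Discard the candidate if one of these intervals is empty or if their lower ends sum to more than $K$. The quadratic $\rho(x)=x^2+(1+a+b)x+ab$ has real nonpositive roots, so $\log\rho$ is increasing and concave for $x>0$. The gain from giving a link one more pair is therefore positive and decreases with its width.

Start every link at its smallest allowed width. Repeatedly give a pair to the link with the largest gain that is still below its largest allowed width, until no pairs or no such links remain. This is the standard marginal allocation rule~\cite{fox}. It selects the largest available gains and is thus optimal. With a heap it costs $O(K\log K)$ operations per candidate.
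\end{proof}

\subsection{Large networks with many sources}

The following algorithm works for any $S$ and $H$.
\begin{enumerate}
\item Give each link a route that attains $\cR_\ell^\infty$, and write $X_\ell$ for the upper end of its window. Let $X_{\min}=\min_\ell X_\ell$, and define the \emph{spread} $\Delta=\max_\ell X_\ell/X_{\min}$.
\item Call two links neighbors if they share a source or an edge. Color the links greedily so that neighbors differ, using $\chi$ colors. Give each color its own block of $w=\lfloor K/\chi\rfloor$ consecutive pairs.
\item With $k_0=\max\{1,\lfloor w/\Delta\rfloor\}$, set
\[
\tau\mu_m=\frac{X_{\min}}{k_0}\quad\text{for all }m,\qquad
K_\ell=\min\left\{w,\left\lfloor\frac{k_0X_\ell}{X_{\min}}\right\rfloor\right\}.
\]
Link $\ell$ takes the first $K_\ell$ pairs of its block, with the positive bins going to Alice.
\end{enumerate}
The main cost is $S$ shortest-path computations and one greedy coloring. We always have $\chi\le L$, and $\chi$ is at most one more than the largest number of neighbors of a link.

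\begin{theorem}\label{thm:fast}
Suppose that $K\ge\chi$ and that the windows in step~1 have a common point. Then the algorithm returns a feasible solution with contiguous slots in which every link satisfies
\begin{equation}\label{eq:fast}
\frac{\cR_\ell}{\cR_\ell^\infty}\ge\Gamma^{-\gamma_\ell},\qquad
\Gamma=\min\left\{\Delta,\;1+\frac{2\Delta}{w}\right\},\qquad
\gamma_\ell=\frac{7-4f_\ell}{3}<2 .
\end{equation}
If $w\ge\Delta$, the bound also holds with $\Gamma=1+1/\lfloor w/\Delta\rfloor$.
\end{theorem}

\begin{proof}
Neighbors use disjoint blocks, so (C2) and (C3) hold. Put $u=k_0X_\ell/X_{\min}$, which lies in $[k_0,k_0\Delta]$. Since $k_0\le w$, we have $k_0\le K_\ell\le u$. Hence $x=\tau\mu_mK_\ell$ lies in $[X_{\min},X_\ell]$. Windows with a common point all contain $X_{\min}$, so (C1) holds. Also $X_\ell/x=u/K_\ell\le\Delta$.

If $w\ge\Delta$, then $u\le w$ and $K_\ell=\lfloor u\rfloor$. In this case $u/K_\ell\le1+1/k_0\le1+2\Delta/w$. If $w<\Delta$, then $k_0=1$ and $u/K_\ell\le\max\{2,\Delta/w\}\le1+2\Delta/w$. In both cases $X_\ell/x\le\Gamma$.

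It remains to convert flux into rate. For $0<x\le X_\ell\le c_\ell$,
\[
\frac{x\rho'(x)}{\rho(x)}=1+\frac{x^2-ab}{\rho(x)}\le1+\frac{x}{1+x}\le1+\frac{c_\ell}{1+c_\ell}=\gamma_\ell .
\]
Integrating with respect to $\ln x$ gives $\rho(x)/\rho(X_\ell)\ge(x/X_\ell)^{\gamma_\ell}$.
\end{proof}

For $K\ge L$, Eq.~\eqref{eq:fast} gives each link at least a fraction $1-4\Delta/\lfloor K/L\rfloor$ of the rate it could obtain in any solution.

As an illustration, take the ranges used in~\cite{goisman}: $0.9\le f_\ell\le0.95$, $\tau=1$~ns, and noise rates up to $1000~\mathrm{s}^{-1}$. Suppose the selected paths lose at most 20~dB each. Then $a,b\le2\times10^{-4}$, and Eq.~\eqref{eq:roots} gives
\[
x^-\le2\times10^{-4},\qquad \tfrac1{14}-6\times10^{-4}\le X_\ell\le\tfrac2{13}.
\]
The windows thus overlap, $\Delta<2.2$, and $\gamma_\ell\le17/15$. Table~\ref{tab} evaluates the resulting guarantee.

\begin{table}[ht]
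\centering
\begin{tabular}{|l|cccc|}
\hline
Pairs per color $w$ & 1 & 11 & 25 & 55\\
\hline
Guaranteed $\cR_\ell/\cR_\ell^\infty$ & 40\% & 81\% & 90\% & 95\%\\
\hline
\end{tabular}
\caption{Worst-case rate of every link from Theorem~\ref{thm:fast}, for any topology and any number of sources, in the parameter ranges given in the text.}
\label{tab}
\end{table}

\subsection{Limits on efficient algorithms}

\begin{theorem}\label{thm:hard}
\begin{itemize}
\item[(a)] Fix integers $w\ge1$ and $q\ge160w$, and any hop limit $3\le H\le\infty$. Consider instances with $K=wL$, zero noise, spread at most $1+1/q$, and $0.92<f_\ell<0.94$. It is NP-hard to distinguish those with $\cU^*=\cU_\infty$ from those in which every solution has
\[
\left(\prod_\ell\frac{\cR_\ell}{\cR_\ell^\infty}\right)^{1/L}\le\exp\left[-\frac1{40(q+2)}\right].
\]
\item[(b)] With $S$ unbounded, deciding whether $\cU^*=\cU_\infty$ is NP-hard for every hop limit, including $H=1$.
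\item[(c)] With $S=2$ and $H=\infty$, deciding whether a solution exists is NP-hard.
\end{itemize}
\end{theorem}

\begin{proof}
(a) H{\aa}stad~\cite{hastad} showed that, for every $\delta>0$, it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which at most a fraction $7/8+\delta$ of the clauses can be satisfied at once. We take $\delta=1/40$. Write each clause as $C^+\vee C^-$, separating its positive and negative literals. Replace it by the \emph{positive} clause $C^+\vee y$ and the \emph{negative} clause $C^-\vee\neg y$, where $y$ is a new variable. This preserves satisfiability, and an assignment that violates the old clause violates one of the new ones. We obtain $L$ clauses which are either all satisfiable at once or such that every assignment violates at least $L/20$ of them.

Create one source for each variable, one link for each clause, and two idle users $v,v'$. Join every source to $v$, join $v$ to $v'$, and join $v'$ to every Alice. Join each Bob to the sources of the variables in his clause. Give every edge efficiency $1/2$, and set all noise rates to zero. Choose $f_\ell=(1+c_\ell/4)/(1+c_\ell)$ with
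\[
c_\ell=c_+=\tfrac1{10}\ \text{ for positive clauses},\qquad
c_\ell=c_-=\tfrac1{10}\left(1+\tfrac1q\right)\ \text{ for negative clauses}.
\]
Each window is $(0,c_\ell]$, and $\rho(x)=x(1+x)$. It follows that $\cR_\ell/\cR_\ell^\infty\le x/c_\ell$ in any solution. A source outside clause $\ell$ is at least three edges from its Bob, so using that source gives $\cR_\ell/\cR_\ell^\infty\le1/4$.

Suppose the clauses are satisfiable. Set $\tau\mu_m=c_+$ for true variables and $\tau\mu_m=c_-$ for false ones. Serve each link on shortest paths from a variable that satisfies its clause, with a single pair that no other link uses. This is possible because $K\ge L$, and it attains $\cU_\infty$.

Now suppose every assignment violates at least $L/20$ clauses, and consider any solution. Put $\epsilon=1/(q+2)$. Call a link \emph{good} if its source belongs to its clause, $K_\ell<q/2$, and $x>(1-\epsilon)c_\ell$. No source can serve both a good positive link of width $k$ and a good negative link of width $k'$. If one did, we would have
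\[
1<(1-\epsilon)\frac{q+1}{q}<\frac{k'}{k}<\frac{q+1}{q(1-\epsilon)}=1+\frac2q .
\]
But $k'>k$ implies $k'/k\ge1+1/k>1+2/q$.

Declare a variable true exactly when its source serves a good positive link. This assignment satisfies the clause of every good link, so at least $L/20$ links are not good. Every path to an Alice crosses the edge $vv'$, so (C3) gives $\sum_\ell K_\ell\le2K$. Hence at most $4wL/q\le L/40$ links have $K_\ell\ge q/2$. At least $L/40$ links therefore fail one of the other two conditions, and each of them has $\cR_\ell/\cR_\ell^\infty\le1-\epsilon$. The geometric mean is at most $(1-\epsilon)^{1/40}\le e^{-\epsilon/40}$.

(b) In the same construction, delete $v$ and $v'$ and join both users of each link to the sources in its clause. Take $K=L$ and $q=2L+2$. A satisfying assignment attains $\cU_\infty$ on one-edge paths, as before. Conversely, if $\cU^*=\cU_\infty$, then in an optimal solution every link uses a source in its clause and has $x=c_\ell$ and $K_\ell\le L<q/2$. Every link is then good, so the clauses are satisfiable.

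(c) We reduce from Product Partition, which is NP-hard~\cite{ng}. It asks whether positive integers $p_1,\dots,p_n$ with product $P$ can be split into two groups with equal products. We use a standard chain gadget for disjoint paths, which also appears in~\cite{zhang}.

Take idle users $v_0,\dots,v_n$. Join $v_{i-1}$ to $v_i$ by an edge of efficiency $1/p_i^2$, and also by a lossless two-edge detour through a new idle user. Attach two sources to $v_0$ and the four users of two links to $v_n$, all by lossless edges. Set $K=1$, give both links the same $c_\ell=c$, and give their users noise rate $c/(8\tau P)$.

The \emph{weight} of a path is the product of the $p_i$ over the stages where it takes the direct edge. A path of weight $\alpha$ has noise parameter $c\alpha^2/(4P)$. By Section~\ref{sec:window}, a link whose paths have weights $\alpha$ and $\beta$ has a nonempty window exactly when $\alpha+\beta\le2\sqrt P$.

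In any solution the two links use different sources, and each of the bins $k_{1},k_{-1}$ travels on one path of each link. Two paths carrying the same bin take opposite branches at every stage. If the first link has weights $\alpha,\beta$, the second therefore has weights $P/\alpha,P/\beta$. Adding the two window conditions gives
\[
(\alpha+P/\alpha)+(\beta+P/\beta)\le4\sqrt P .
\]
Each bracket is at least $2\sqrt P$, so $\alpha=\sqrt P$, which yields an equal split. Conversely, given an equal split, let both paths of the first link take the direct edges of one group and both paths of the second link take those of the other. Both windows are nonempty, and each source can set its own flux.
\end{proof}

Together, Theorem~\ref{thm:exact}, Proposition~\ref{prop:single}, and parts (b) and (c) cover every pair of limits on sources and hops. \emph{The problem is polynomial if there is one source or if both limits are finite, and it is NP-hard in all other cases.}

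Part (a) matches Theorem~\ref{thm:fast}. Fix any upper bound $\Delta_0>1$ on the spread, and take $q=\max\{160w,\lceil1/(\Delta_0-1)\rceil\}$. The hard instances satisfy the hypotheses of Theorem~\ref{thm:fast}. Unless $\mathrm P=\mathrm{NP}$, the best fraction of the optimal geometric-mean rate that a polynomial-time algorithm can guarantee for such networks is therefore $1-\Theta(L/K)$ as $K/L$ grows.

\section{Discussion}

With few sources and bounded reach, adding users, fibers, or bins does not make quantum RSA intractable. The reason is that one bin pair can serve at most $S$ links, so only a bounded amount of information about the fibers is needed to avoid contention.

Theorem~\ref{thm:exact} settles the complexity of this case, but it does not give a practical solver: our bound on its exponent is enormous even for $S=H=2$. Running the algorithm with fewer than $Q$ bundles still gives feasible solutions whenever it returns one, and it would be useful to know how many bundles realistic networks need. The theorem also relies on the freedom to use noncontiguous bins.

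The methods suited to implementation are Proposition~\ref{prop:single} and Theorem~\ref{thm:fast}. The latter is a worst-case statement that requires $K\ge\chi$ and overlapping windows. For small $w$ its guarantee is well below the average rates observed in~\cite{goisman}, and we do not claim that it beats that pipeline on those examples. A controller can run both and keep the solution with higher utility, which then inherits the geometric-mean guarantee. The constants in Theorems~\ref{thm:fast} and~\ref{thm:hard}(a) are far apart, and the best constant remains open.

\appendix
\section{Comparison to previous work}\label{app}

\emph{Flux allocation.} Reference~\cite{goisman} treats its per-source allocation step as NP-hard, following the comparison with multiple subset sum in~\cite{alnas}. That comparison uses the fluxes of individual channels as item weights. It does not apply when all bins of a source have the same flux. Proposition~\ref{prop:single} solves this step exactly, in time polynomial in $L$ and $K$.

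\emph{Source selection.} The authors of~\cite{goisman} note that ranking routes by loss can overload one source. The resulting loss is unbounded. Take $S=K=L=2$ with zero noise. Join the first source to all four users with efficiency $0.5$, and the second with efficiency $0.495$. Let $f_1=0.9$ and $f_2=0.95$, so that $c_1=2/13$ and $c_2=1/14$.

Their pipeline places both links on the first source, with one pair each and $\tau\mu_1=c_2$. It finds no contention and stops. Relative to the infinite-resource value, its geometric-mean rate is
\[
\sqrt{\frac{c_2(1+c_2)}{c_1(1+c_1)}}=\frac{13}{\sqrt{392}}\approx0.66 ,
\]
and this ratio tends to zero as $f_2\to1$. Using one source for each link achieves $0.99$ for every $f_2$.

\emph{Certificates for small networks.} Proposition~\ref{prop:single} also gives an exact method for source selection when contention is ignored. Let $W_m(A)$ be the optimal utility of a set $A$ of links served only by source $m$. It is zero for the empty set and $-\infty$ if there is no solution. Define
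\[
Z_1=W_1,\qquad Z_m(A)=\max_{B\subseteq A}\,[Z_{m-1}(A\setminus B)+W_m(B)] .
\]
Then $Z_S([L])$ is the optimum with (C3) removed, so $\cU^*\le Z_S([L])\le\cU_\infty$. If the maximizing routes and widths can be scheduled, they are globally optimal. This always happens for $H=1$, where different links share no edge.

The computation takes $S2^L$ single-source solutions and at most $S3^L$ combination steps. For the ring and Manhattan networks of~\cite{goisman}, $S3^L$ is about $3.7\times10^6$ and $6.6\times10^3$. Their exhaustive searches, which also account for contention, would visit $1.4\times10^{10}$ and $5.9\times10^{11}$ routings.

\end{document}
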